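\documentclass[letterpaper,12pt]{llncs}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\def\idtt#1{\ensuremath{\mathtt{#1}}}
\def\accop{\idtt{access}}
\def\rankop{\idtt{rank}}
\def\selop{\idtt{select}}
\def\pre{\idtt{pre}}
\def\etal{{\em et al.}}

\begin{document}

\title{Compressed Dynamic Range Majority with Threshold-Independent Updates and Near-Optimal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\normalsize
A range $\alpha$-majority query on a sequence $S[1..n]$ asks for the symbols that fill more than an $\alpha$ fraction of a given substring. For sequences over an alphabet of size $\sigma$ that undergo insertions and deletions, Gagie, He and Navarro obtained $O(\frac{\lg n}{\alpha\lg\lg n})$ query time and $O(\frac{\lg n}{\alpha})$ amortized update time in $nH_k+o(n\lg\sigma)$ bits, where $H_k$ is the empirical entropy of order $k=o(\log_\sigma n)$. We improve both times within the same space. For any constant $\epsilon>0$, our queries take $O(\frac{\lg n}{\lg\lg n}+\frac{\lg^\epsilon n}{\alpha})$ time, and our updates take $O(\frac{\lg n}{\lg\lg n})$ amortized time regardless of $\alpha$. In particular, for thresholds down to $1/\lg^{1-\epsilon}n$ we support every operation in $O(\frac{\lg n}{\lg\lg n})$ time, which is optimal.

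The same structure accepts any threshold $\beta\in(0,1)$ at query time, even one below $\alpha$, and then answers in $O(\frac{\lg n}{\beta\lg\lg n})$ time. With $O(n)$ words and the same update time, no threshold is fixed in advance and every query takes $O(\frac{\lg n}{\lg\lg n}+\frac{\lg^\epsilon n}{\beta})$ time. All our structures are deterministic and exact.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a threshold $\alpha\in(0,1)$, a symbol is an $\alpha$-majority of a string if its relative frequency there exceeds $\alpha$. A string has fewer than $1/\alpha$ such symbols, and they can be found in two passes with $O(1/\alpha)$ counters~\cite{MG82}. This makes them a common summary of large data sets.

The {\em range $\alpha$-majority} problem asks for a representation of a sequence $S[1..n]$ from which the $\alpha$-majorities of any substring $S[i..j]$ can be listed quickly. It was introduced by Karpinski and Nekrich~\cite{KN08}, and its static version is well understood. Durocher~\etal~\cite{DHMNS13} reached the optimal query time $O(1/\alpha)$. Belazzougui~\etal~\cite{BGMNN21} kept that time in space close to the zeroth-order entropy of $S$, with the threshold supplied at query time. Gawrychowski and Nicholson~\cite{GN17} obtained it with an encoding of $O(n\lg(1/\alpha))$ bits, for $\alpha\le1/2$.

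In the dynamic version, symbols may be inserted and deleted at arbitrary positions. Elmasry~\etal~\cite{EHMN16} gave an $O(n)$-word solution with $O(\frac{\lg n}{\alpha\lg\lg n})$ query time and $O(\frac{\lg n}{\alpha})$ amortized update time. Gagie, He and Navarro~\cite{GHN20} reduced the space to $nH_k+o(n\lg\sigma)$ bits for any $k=o(\log_\sigma n)$, where $\sigma$ is the alphabet size and $H_k$ is the $k$-th order empirical entropy of $S$. Their structure also accepts thresholds $\beta\ge\alpha$ at query time, answering in $O(\frac{\lg n}{\beta\lg\lg n})$ time. To our knowledge these are the best published bounds.

These solutions pay for the threshold twice. Updates pay a factor $1/\alpha$ to keep lists of candidates current, so a smallest threshold has to be chosen in advance. Queries pay $O(\lg n/\lg\lg n)$ for each of $O(1/\alpha)$ candidates, because the candidates are counted one at a time. Gagie~\etal{} asked whether this product can be replaced by the sum $O(\frac{\lg n}{\lg\lg n}+\frac1\alpha)$, allowing polylogarithmic update time and no compression.

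\paragraph{Our results.}
We give three deterministic structures. Each supports updates in $O(\frac{\lg n}{\lg\lg n})$ amortized time, the bound known for merely maintaining $S$ with $\rankop$ and $\selop$. Let $\epsilon>0$ be any constant.

The first structure (Theorem~\ref{thm:basic}) uses $nH_k+o(n\lg\sigma)$ bits and answers queries in $O(\frac{\lg n}{\beta\lg\lg n})$ time for every $\beta\in(0,1)$ given at query time. The second (Theorem~\ref{thm:linear}) uses $O(n)$ words and reduces that time to $O(\frac{\lg n}{\lg\lg n}+\frac{\lg^\epsilon n}{\beta})$. The third, our main result (Theorem~\ref{thm:main}), achieves the faster bound in $nH_k+o(n\lg\sigma)$ bits. It does so for an arbitrary threshold $\alpha$ fixed at construction, which is the setting of Gagie~\etal, and also for all thresholds $\beta\ge1/\lg n$. This answers their question affirmatively for $\alpha\ge1/\lg^{1-\epsilon}n$, and comes within a factor $\lg^\epsilon n$ of their target for all $\alpha$.

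We find candidates by cutting the occurrences of each symbol into pieces and reporting the pieces contained in the query range. This idea is due to El-Zein~\etal~\cite{EHMNS19}, who used it for dynamic approximate range mode in linear space. We then count all the candidates together, using counters packed into words. Packed counters and buffered updates are familiar from work on partial sums~\cite{Die89,RRR01,CP10}, and lazily refreshed sets of frequent symbols from work on range majority~\cite{KN08,EHMN16,GHN20}. The difficulty here is that ranges of different lengths have different candidates. Each node of our tree therefore needs a differently packed copy of its counters for each ancestor. We let all these copies share their update buffers, so that an update still costs constant amortized time per node.

\section{Preliminaries}
\label{sec:pre}

We use the word RAM with $\Theta(\lg n)$-bit words and multiplication, and allow precomputed constants that depend only on the word size. The alphabet is $[1..\sigma]$ with $2\le\sigma\le n$, and thresholds are ratios of $O(\lg n)$-bit integers. Query times are worst-case. Space bounds exclude the temporary memory of a query.

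For a query with range $[i..j]$ and threshold $\beta$, we write $r=j-i+1$ and $t=\lfloor\beta r\rfloor+1$. The task is to report the symbols with at least $t$ occurrences in the range, and $1\le r/t<1/\beta$.

Updates are divided into {\em phases}. A phase that starts with $n=N$ lasts $\lfloor N/4\rfloor$ updates. When it ends, everything except the representation of $S$ is discarded and built again. Let $\lambda=\lg N/\lg\lg N$. To obtain $O(\lambda)$ amortized update time it suffices to spend $O(\lambda N)$ time per phase, construction included.

We assume $\epsilon\le1/2$ and fix the following parameters for each phase. Let $b$ be the largest power of two not exceeding $(\lg N)^{\epsilon/6}$, let $Y$ be the smallest power of two that is at least $\lg^2N$, and let $Z=Y^4$. Every fixed power of $\lg\lg n$ is $O(\sqrt b)$. We may assume that $N$ exceeds a suitable constant, so that in particular $b\ge256$. The alphabet is {\em small} if $\lg\sigma\le b$ and {\em large} otherwise. We set
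\[
g_0=\begin{cases}\lceil b\lg N\rceil&\text{if the alphabet is small,}\\ \lceil \lg N/\sqrt b\,\rceil&\text{if it is large.}\end{cases}
\]
In both cases $O(N/g_0)$ words amount to $o(N\lg\sigma)$ bits. All our lookup tables take $o(N)$ bits and $o(N)$ construction time.

We store $S$ with the following result and never look inside it. Here $\accop(i)$ is $S[i]$, $\rankop(c,i)$ counts the copies of $c$ in $S[1..i]$, and $\selop(c,i)$ locates the $i$-th copy of $c$.

\begin{lemma}[\cite{MN15}]\label{lem:string}
For any $k=o(\log_\sigma n)$, there is a representation of $S$ in $nH_k+o(n\lg\sigma)$ bits on which $\accop$, $\rankop$, $\selop$, insertions and deletions take $O(\lambda)$ time, and from which $r$ consecutive symbols can be extracted in $O(\lambda+r/\log_\sigma n)$ time.
\end{lemma}

We also need three standard tools, all deterministic and in linear space.

\begin{lemma}\label{lem:tools}
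Let $m=O(N)$.
\begin{enumerate}
\item[(a)] A set of $m$ keys of $O(\lg n)$ bits can be maintained with $O((\lg\lg n)^2)$ time per insertion, deletion and predecessor search~\cite{AT07}.
\item[(b)] A static dictionary on $m$ such keys, with $O(1)$ lookup time, can be built in $O(m\lg n)$ time~\cite{HMP01}.
\item[(c)] A list of $m$ items can be maintained with $O(1)$ time per insertion, deletion and comparison of the order of two items. Its items can also be given $O(\lg n)$-bit labels that increase along the list, with $O(\lg n)$ amortized time and label changes per update~\cite{DS87,BCDFZ02}.
\end{enumerate}
\end{lemma}

Raman~\etal~\cite{RRR01} showed that $O(b)$ nonnegative integers of $O(\lg n)$ bits can be stored in $O(b)$ words, after $O(b)$ preprocessing time, so that prefix sums, searches for a prefix sum, and changes by $\pm1$ take constant time. This has the following well-known consequence.

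\begin{lemma}\label{lem:list}
A {\em weighted list} of $m=O(N)$ items with nonnegative integer weights, of total $O(N)$, can be stored in $O(m)$ words. In $O(\lambda)$ time we can change a weight by $\pm1$, compute the total weight up to a given item, or find the first item at which this total reaches a given value. Inserting, deleting or reweighting an item takes $O(b\lambda)$ time.
\end{lemma}

\begin{proof}
The items are doubly linked, which suffices if $m<b$. Otherwise they are also the leaves of a B-tree with degrees in $[b,4b]$ and parent pointers. Each node stores the weights of its children in the structure of Raman~\etal{} The height is $O(\lambda)$, and a structural change rebuilds $O(1)$ nodes per level. \qed
\end{proof}

Very short ranges will be scanned. For small alphabets we use the packed partitioning known from wavelet tree construction~\cite{MNV16}.

\begin{lemma}\label{lem:scan}
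In a range of length $r$, we can find the symbols with at least $t$ occurrences in $O(\lambda+r(\lg\lg n)^2)$ time, and count $m$ given symbols in $O(\lambda+(r+m)(\lg\lg n)^2)$ time. If the alphabet is small, we can do so in $O(\lambda+rb^2/\lg n+br/t)$ and $O(\lambda+rb^2/\lg n+bm)$ time, respectively.
\end{lemma}

\begin{proof}
Extract the range. For the general bounds, tally its symbols with Lemma~\ref{lem:tools}(a). For a small alphabet, partition the packed symbols by their first bit, partition each part by the second bit, and so on, for at most $b$ rounds. A table processes $\frac12\lg N$ bits at a time, so a round costs $O(rb/\lg n)$ plus $O(1)$ per part. For the first task, discard the parts with fewer than $t$ symbols. For the second, partition the given symbols alongside and discard the parts that match none of them. The lengths of the final parts are the frequencies. \qed
\end{proof}

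\section{Supporting Arbitrary Thresholds}
\label{sec:cand}

In this section we find $O(r/t)$ candidates for any query, using structures that do not depend on a threshold.

\subsection{Sampling the Occurrences}

A {\em marker} is an object placed in a gap of a sequence $X$. Its {\em position} is the number of symbols before it, and it is {\em inside} $[i..j]$ if its position is in $[i-1..j]$. Markers that share a gap are kept in a fixed order. Deleting a symbol does not delete markers, and an inserted symbol goes before the markers of its gap.

In a {\em $g$-sampling} of $X$, each symbol $c$ has its own markers, which cut its occurrences into {\em pieces}. Every piece has at most $4g$ occurrences, and at least $g$ if $c$ has any marker. A piece is {\em inside} a range if it lies between two markers of $c$ that are inside the range. Suppose that $c$ has $f$ occurrences, $\mu$ markers and $\pi$ pieces inside a range. Then $\pi=\max(\mu-1,0)$, and
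\begin{equation}\label{eq:sample}
g(\mu-1)\le g\pi\le f\le4g(\mu+1)\le4g(\pi+2).
\end{equation}
We list the pieces inside a range with a priority search tree~\cite{McC85} of large degree.

\begin{lemma}\label{lem:pst}
Consider a list of $m=O(N)$ markers and a set of intervals whose ends are markers, no two with the same left end. Using $O(m)$ words, we can insert or delete an interval or an unused marker in $O(b^2\lambda)$ amortized time. Given markers $x$ and $y$, we can report the intervals contained in $[x,y]$ in $O(\lambda)$ time plus $O(1)$ per interval.
\end{lemma}

\begin{proof}
The markers are the leaves of a B-tree with degrees in $[b,4b]$, and are compared with Lemma~\ref{lem:tools}(c). Each node has one slot. Each interval occupies a slot on the path from its left end to the root, and the slots are heap-ordered by right end, an empty slot counting as $+\infty$. Each internal node has a table giving, for every range of its children, the child with the smallest slot. The table takes $O(b^2\lg b)=O(\lg n)$ bits and is computed in $O(b^2)$ time.

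To insert an interval we start at the root, keep the smaller of two competing intervals in each slot, and send the other toward its left end. A vacated slot is refilled from its smallest child, recursively. Both operations take $O(b^2\lambda)$ time. When nodes split or merge, we set their intervals aside, refill the new slots, and reinsert those intervals. This happens $O(1)$ amortized times per update~\cite{HM82}.

A query tests the slots on the path from $x$ to the root. All other answers lie in subtrees to the right of this path, where only right ends need checking. Given a range of such siblings, the table yields the smallest slot. If its right end is after $y$, we stop. Otherwise we report it and recurse on the siblings to its left, those to its right, and its children. There are $O(\lambda)$ initial calls and three further calls per answer. \qed
\end{proof}

\begin{lemma}\label{lem:sample}
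Let $X$ start with at most $m=O(N)$ symbols, undergo at most $m$ updates, and support $\accop$, $\rankop$ and $\selop$ in time $\tau\ge\lambda$. For any integer $g\ge b^2$, a $g$-sampling of $X$ can be built and maintained in $O(1+m/g)$ words and $O(\tau m)$ total time, creating $O(m/g)$ markers overall. The pieces inside a range can be listed in $O(\lambda)$ time plus $O(1)$ per piece.
\end{lemma}

\begin{proof}
All markers are kept in a weighted list whose weights are the differences between consecutive positions. Each symbol that has markers has a weighted list of its piece sizes, found through a dictionary. The pieces bounded by two markers are the intervals of Lemma~\ref{lem:pst}. A query finds the first and last markers inside the range and applies that lemma.

Initially we put a marker after every occurrence whose rank is a multiple of $2g$ and that is followed by at least $g$ more occurrences. An update of $c$ changes at most one weight in the marker list and one in the list of $c$. Its piece is found with $\rankop$ and a search in the list of $c$; if an insertion falls between two pieces, the position of the separating marker decides. If $c$ has no markers, $\rankop$ gives the size of its only piece.

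A piece that exceeds $4g$ is halved, using $\selop$ to place the new marker. A piece that falls below $g$ is merged with a neighbor, if it has one, and the result is halved if it exceeds $3g$. The resulting pieces have sizes in $[3g/2,3g]$, so each survives $g/2$ updates without causing a repair. Hence there are $O(m/g)$ repairs, each of amortized cost $O(\tau+b^2\lambda)=O(g\tau)$. \qed
\end{proof}

\subsection{Finding the Candidates}

We need samplings at $\Theta(\lambda)$ different rates, but can afford to update only $O(1)$ of them each time. The sparse ones will therefore sample the markers of a denser one.

\begin{lemma}\label{lem:cand}
Let $b^2\le g\le\lg^3N$ be an integer. There is a structure of $O(N/g)$ words with $O(\lambda)$ amortized update time that, for any query with $t\ge96g$, finds a set of {\em candidates} in $O(\lambda+b^2r/t)$ time. Every symbol with at least $t$ occurrences in the range is a candidate, and every candidate has at least $t/64$ occurrences there.
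\end{lemma}

\begin{proof}
Let $G$ be the first of $g,gb,gb^2,\ldots$ that is at least $\lg^3N$. We keep a $\gamma$-sampling of $S$ for each of the $O(1)$ values $\gamma=g,gb,\ldots,Gb$, and call $\gamma$ its {\em spacing}.

Let $X$ be the sequence of the symbols of the markers of the $G$-sampling. It has length $O(N/G)$ and undergoes $O(N/G)$ updates per phase. We keep these markers in a weighted list with unit weights, and those of each symbol in a balanced tree with subtree sizes. This supports $\accop$, $\rankop$ and $\selop$ on $X$ in $O(\lg^2n)$ time. For $2\le e\le\log_bN$ we keep a $b^e$-sampling of $X$, whose spacing we define as $\gamma=Gb^e$. These samplings cost $O(\lambda\cdot(N/G)\lg^2n)=O(N)$ time per phase. The total space is $O(N/g)$ words.

The markers inside a range of $S$ form a range of $X$, which we find in $O(\lambda)$ time. Let $c$ occur $f$ times in the query range, and let the sampling of spacing $\gamma$ report $\pi$ pieces of $c$. We claim that
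\begin{equation}\label{eq:spacing}
\gamma\pi/2\le f\le16\gamma(\pi+3).
\end{equation}
For samplings of $S$ this follows from (\ref{eq:sample}). For samplings of $X$, applying (\ref{eq:sample}) twice gives $G(b^e\pi-1)\le f\le4G(4b^e(\pi+2)+1)$, which implies (\ref{eq:spacing}).

Choose the spacing with $t/(96b)<\gamma\le t/96$. By (\ref{eq:spacing}), at most $2r/\gamma=O(br/t)$ pieces are reported. We tally them by symbol with Lemma~\ref{lem:tools}(a), and keep the symbols with $\pi\ge t/(32\gamma)$. If $f\ge t$, then $\pi\ge t/(16\gamma)-3\ge t/(32\gamma)$, so $c$ is kept. If $c$ is kept, then $f\ge\gamma\pi/2\ge t/64$. \qed
\end{proof}

Take $g=g_0$. If $t\ge96g_0$, we count each of the at most $64r/t$ candidates with two $\rankop$ operations. Otherwise $r<96g_0\cdot r/t$, and we apply Lemma~\ref{lem:scan}. Note that $g_0(\lg\lg n)^2=O(\lambda)$ for large alphabets and $g_0b^2/\lg n=O(b^3)=O(\lambda)$ for small ones. The time is therefore $O(\lambda r/t)$ in all cases, which proves our first result.

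\begin{theorem}\label{thm:basic}
For any $k=o(\log_\sigma n)$, a sequence $S[1..n]$ over $[1..\sigma]$ can be maintained in $nH_k+o(n\lg\sigma)$ bits, with $O(\frac{\lg n}{\lg\lg n})$ amortized time per insertion or deletion, so that a range $\beta$-majority query takes $O(\frac{\lg n}{\beta\lg\lg n})$ time for any $\beta\in(0,1)$ given with the query.
\end{theorem}

\section{Supporting Long Queries Faster}
\label{sec:long}

We now count the candidates together. For an integer $a\ge0$ we write $K=b^a$, and say that a query is of {\em class} $a$ if $r/t\le K$. Such a query is {\em long} if $r>2KbZ$, and {\em short} otherwise. This section reduces long queries, of all classes at once, to counting in ranges of length at most $2KbZ$.

\subsection{The Tree and Its Sets of Frequent Symbols}

Choose $L=O(\lambda)$ so that $s_0=N/b^L$ lies in $[Z,bZ)$, and let $s_h=s_0b^h$. Let $T$ be the complete $b$-ary tree with leaves at level $0$ and root at level $L$. The leaves partition $S$ into consecutive segments, and $B(v)$ denotes the concatenation of the segments below node $v$. In this and all later partitions of $S$, an inserted symbol joins the part that contains its left neighbor, or the first part if it has none. Each internal node stores the lengths of its children in the structure of Raman~\etal{} We can thus find the path to a position, or the endpoints of a node, in $O(\lambda)$ time.

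The shape of $T$ is fixed during the phase. A node $u$ at level $h\ge1$ counts the updates that fall in $u$ or in an adjacent node of level $h$. When this count reaches $s_h/Y$, we {\em rebuild} $u$ and all its descendants. That is, we divide $B(u)$ evenly among the children of $u$, recursively, and recompute everything stored in the subtree, resetting the counts.

\begin{lemma}\label{lem:sizes}
Every node $v$ at level $h$ always satisfies $s_h/2\le|B(v)|\le3s_h/2$.
\end{lemma}

\begin{proof}
Let $\eta_h$ be the largest relative deviation from $s_h$ ever seen at level $h$, so $\eta_L\le1/4$. When its parent was last rebuilt, $v$ received a $1/b$ fraction of the parent's length, up to rounding. It has had at most $s_{h+1}/Y+1$ updates since. Hence $\eta_h\le\eta_{h+1}+b/Y+2/s_h\le\eta_{h+1}+2b/Y$, and $2bL/Y=o(1)$. \qed
\end{proof}

The {\em window} $W(u)$ is $B(u)$ extended by $\lfloor s_h/2\rfloor$ positions on each side, within the limits of $S$. Thus $|W(u)|\le3s_h$. By Lemma~\ref{lem:sizes}, every update that changes $W(u)$ is counted by $u$. Each such update brings at most one new element into $W(u)$.

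For $0\le a<h$, node $u$ stores the sorted set $D_a(u)$ of the symbols that had at least $s_h/b^{a+2}$ occurrences in $W(u)$ when $u$ was last rebuilt. These sets do not change between rebuilds, and
\[
|D_a(u)|\le3b^{a+2}.
\]
The {\em owners} of an internal node $p$ are $p$ and its ancestors, so there are at most $L$ of them. For $a$ below the level of $p$, let $U_a(p)$ be the union of the sets $D_a(u)$ over the owners $u$ of $p$. Let $U_a(p)=\emptyset$ for $a<0$. The sets $U_a(p)$ grow when $a$ increases and when $p$ moves down the tree.

Node $p$ has a {\em record} for each symbol $c$ in some $U_a(p)$, stored in a static dictionary (Lemma~\ref{lem:tools}(b)). The record has a {\em clock}, which counts the insertions and deletions of $c$ in $B(p)$ since $p$ was last rebuilt.

For a descendant $v$ of $u$, let $\pre(u,v,c)$ be the number of occurrences of $c$ in $B(u)$ before $B(v)$. Our goal is to compute these numbers for nearly all $c\in D_a(u)$ at once, when $v$ is at level $a$. We will obtain them up to a polylogarithmic error, and separately modulo a number larger than twice that error.

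\subsection{Approximate Counters}

For $J=1,2,4,\ldots$ let $E_J=b^JY^3$. The {\em stages} are these values of $J$, up to the first one with $E_{2J}\ge2N$. There are $O(\lg\lg n)$ stages, and each has $J=O(\lambda)$.

Fix a node $u$ at level $h$, a class $a<h$ and a stage $J$. Let $v$ be a descendant of $u$ whose level $l<h$ is one of $a,a+J,a+2J,\ldots$. Its {\em $J$-parent} is its ancestor $p$ at level $\min(l+J,h)$. At $v$ we store a packed vector with one field for each $c\in D_a(u)$, in sorted order. The field holds a past value of $\pre(p,v,c)$ modulo $8E_{2J}$, and takes $O(J\lg\lg n)$ bits.

Since $c\in U_a(p)$, the symbol $c$ has a clock at $p$. Whenever this clock reaches a multiple of $b^JY^2$, we {\em refresh} stage $J$ for $(p,c)$. This means recomputing with $\rankop$, for all $u$ and $a$, the stage-$J$ fields of $c$ at the nodes whose $J$-parent is $p$. Each past value is therefore within $b^JY^2$ of the current one.

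\subsection{Exact Counters with Shared Buffers}

Let $M=4E_1$, so $\lg M=O(\lg\lg n)$. Fix an internal node $p$ and a class $a$ below its level. For each owner $u$ of $p$, each $c\in D_a(u)$ and each child $v$ of $p$, we keep a counter for $\pre(p,v,c)\bmod M$. The counters are arranged as follows, for a parameter $q=\Theta(\lambda/b)$.

Give each $c\in U_a(p)$ a weight equal to the number of owners $u$ with $c\in D_a(u)$. Each weight is at most $L$, and their sum is at most $3Lb^{a+2}$. Cut the sorted set $U_a(p)$ into consecutive {\em groups} of weight at most $2Lq$, all but the last having weight at least $Lq$. There are at most $1+3b^{a+2}/q$ groups. The {\em name} of a symbol is its rank in its group, which takes $O(\lg\lg n)$ bits.

For each group and each owner $u$, cut the symbols of $D_a(u)$ in the group into consecutive {\em slices} of $q$ symbols, the last one possibly shorter. A slice stores the name and the $b$ counters of each of its symbols. We choose $q$ so that a slice fits in $\frac14\lg N$ bits. The group has an array, indexed by level, that leads to the slices of each owner. The important property is that a group has at most
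\[
L+2Lq/q=3L
\]
slices over all owners together.

Each group also has one {\em buffer} of $\frac14\lg N$ bits. It holds up to $\Theta(\lambda)$ pending updates, each consisting of a name, a child index and a sign. One table maps a slice and a buffer to the slice that results from applying those updates. Another extracts from a slice the packed counters of a given child. A full buffer is applied to all the slices of its group and emptied. This takes $O(L)=O(\lambda)$ time, which is $O(1)$ per buffered update.

A symbol may belong to $U_a(p)$ for many classes, and we cannot write to a buffer for each. Let $d=O(1)$ be the least integer with $b^d\ge Y$. We call $c$ {\em active} for $(p,a)$ if
\[
c\in U_a(p)\setminus U_{a-d}(p).
\]
As the sets are nested, $c$ is active for at most $d$ classes at $p$. Its record stores its group and name in each of them, and an update of $c$ in $B(p)$ is appended to just those buffers. The counters of active symbols are thus exact once the buffer is applied. Inactive symbols keep their places in the slices, but their counters are meaningless.

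\subsection{Updates, Space and Queries}

\begin{lemma}\label{lem:treeupdate}
Rebuilding the subtree of a node at level $h$ takes $O(b^h\lg^4n)$ time. The structures of this section occupy $o(n)$ bits and are maintained in $O(\lambda)$ amortized time per update.
\end{lemma}

\begin{proof}
Each set $D_a(u)$ is computed in $O(\lambda b^{a+2})$ time by Theorem~\ref{thm:basic}. A node at level $l$ holds data only for classes $a\le l$, and hence for $O(Lb^{l+2})$ triples $(u,a,c)$. Each triple has $O(b)$ counters and fields, computed with $\rankop$. Including sorting and building the dictionary, a triple costs $O(b\lg n)$ time. The subtree has $b^{h-l}$ nodes at level $l$, so the total is $O(L^2b^{h+3}\lg n)=O(b^h\lg^4n)$.

Applied to the root, this bounds the space by $O(N\lg^4n/Z)$ words, which is $o(n)$ bits. A rebuild started at level $h$ is paid for by $s_h/Y\ge b^hY^3$ increments of the node's count, at $O(1)$ each. An update makes at most $3L$ such increments.

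At each node on its path, an update also adjusts a length, looks up a record, advances a clock and appends to at most $d$ buffers. This takes $O(1)$ amortized time. Refreshes need to be considered only when the clock is a multiple of $bY^2$. A refresh of stage $J$ recomputes at most $L^2b^J$ fields in $O(b^J\lg^3n)$ time, once in $b^JY^2$ clock ticks. Over all stages this adds $o(1)$ per tick. \qed
\end{proof}

\begin{lemma}\label{lem:prefix}
Let $v$ be a proper descendant of $u$ at level $a$, and let $p_0$ be the parent of $v$. In $O(\lambda+b^{a+3})$ time we can compute $\pre(u,v,c)$ for all $c\in D_a(u)\setminus U_{a-d}(p_0)$.
\end{lemma}

\begin{proof}
Write $x_c=\pre(u,v,c)$. For a stage $J$, follow the $J$-parents from $v$ to $u$ and add the stored vectors, field by field, a word at a time. The current values add up to $x_c$, and there are at most $L\le Y$ terms. We thus obtain, modulo $8E_{2J}$, an integer $y_c$ with $|y_c-x_c|\le E_J$. If we already have an estimate within $E_{2J}$ of $x_c$, then it is within $2E_{2J}$ of $y_c$, and so the residue determines $y_c$. For the largest stage, $0$ is such an estimate. Going through the stages in decreasing order, we end with estimates within $E_1$.

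Stage $J$ takes $O(\lceil L/J\rceil(1+b^{a+2}J/\lambda)+b^{a+2})=O(L/J+b^{a+2})$ time. The sum over all stages is $O(\lambda+b^{a+2}\lg\lg n)$.

Next we visit each node $p$ on the path from $p_0$ to $u$. We go through its groups of class $a$ in order. For each slice of owner $u$, we apply the buffer to a copy of the slice and extract the counters of the child leading to $v$. Their concatenation is a packed vector indexed by the sorted set $D_a(u)$. The vectors of all these nodes are therefore aligned, and we add them modulo $M$, a word at a time. Each node takes $O(1+b^{a+2}/q)$ time, for a total of $O(\lambda+b^{a+3})$.

If $c\in D_a(u)\setminus U_{a-d}(p_0)$, then $c$ is active for $(p,a)$ at all these nodes, because $U_{a-d}(p)\subseteq U_{a-d}(p_0)$. Its sum is then $x_c\bmod M$. Since $M=4E_1$, this residue and the estimate determine $x_c$. \qed
\end{proof}

A {\em local count} of class $a$ asks for the frequencies of at most $64K$ symbols of a set $D_a(u)$, in a range of length at most $2KbZ$ contained in $B(u)$.

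\begin{lemma}\label{lem:long}
A long query of class $a$ can be answered in $O(\lambda+Kb^3)$ time plus at most four local counts of class $a$.
\end{lemma}

\begin{proof}
We have $t\ge r/K>2bZ\ge96g_0$, so Lemma~\ref{lem:cand} gives at most $64K$ candidates. Let $h$ be the lowest level with $s_h\ge2r$, or $h=L$ if there is none. Since $s_a<KbZ<r/2\le s_L$, we have $h>a$. By the choice of $h$ we also have $s_h<2br$. The range overlaps at most two nodes of level $h$ and lies in the window of each. For each such node $u$, we count the candidates in the part $[i'..j']$ of the range that lies in $B(u)$.

Let $v_1$ and $v_2$ be the nodes of level $a$ that contain $i'$ and $j'$, and let $p_1$ and $p_2$ be their parents. A candidate is {\em exceptional} if it is outside $D_a(u)$, or belongs to $U_{a-d}(p_1)\cup U_{a-d}(p_2)$. We test this by merging the sorted candidates with $D_a(u)$, and by reading their active classes in the records at $p_1$ and $p_2$.

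There are few exceptional candidates. Let $\theta=s_h/b^{a+2}$. The number of occurrences of any candidate in $W(u)$ is at least
\[
\frac t{64}\ge\frac r{64K}>\frac{s_h}{128\,b^{a+1}}\ge2\theta .
\]
A candidate outside $D_a(u)$ has thus gained more than $\theta$ occurrences since $u$ was rebuilt. Fewer than $s_h/Y$ elements have entered $W(u)$ in that time, so there are at most $b^{a+2}/Y$ such candidates. Moreover, $U_{a-d}(p_1)\cup U_{a-d}(p_2)$ has at most $6Lb^{a-d+2}\le6Lb^{a+2}/Y$ symbols. As $L\lambda=O(Y)$, counting all the exceptional candidates with $\rankop$ takes $O(Kb^2)$ time.

The frequency of any other candidate $c$ in $[i'..j']$ is
\[
\pre(u,v_2,c)-\pre(u,v_1,c)+f_2-f_1,
\]
where $f_2$ counts $c$ in $B(v_2)$ up to position $j'$, and $f_1$ counts $c$ in $B(v_1)$ before position $i'$. Lemma~\ref{lem:prefix} gives the first two terms, and two local counts give the others. \qed
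\end{proof}

\section{Supporting Short Ranges}
\label{sec:short}

It remains to support local counts and short queries. We first do so for all classes in linear space, and then for any one class in compressed space.

\subsection{All Classes in Linear Space}

The next lemma follows the usual sampling approach to colored predecessor search (see, e.g., \cite{MN15}).

\begin{lemma}\label{lem:linear}
There is a structure of $O(n)$ words with $O(\lambda)$ amortized update time that, for any $K$, counts $m$ given symbols in a range of length at most $2KbZ$ in $O(\lambda+bm+K)$ time.
\end{lemma}

\begin{proof}
We keep the elements of $S$ in a list with constant-time order comparisons. We also group them into buckets of $\Theta(b)$ consecutive elements, which form a weighted list and are split or merged once in $\Omega(b)$ updates. This locates the element at any position in $O(\lambda)$ time, with $O(\lambda)$ amortized update time.

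We maintain a $g$-sampling of $S$ with $g=bZY$. The occurrences in each piece form a balanced tree with subtree sizes, which is searched and updated in $O(\lg\lg n)$ time and rebuilt in $O(g)$ time upon a repair. The markers have increasing labels (Lemma~\ref{lem:tools}(c)), and each symbol keeps the labels of its markers in a predecessor structure. Label changes cost $O(\lg n(\lg\lg n)^2)=O(g)$ amortized time per repair.

Given $[i..j]$, we find once the elements $S[i]$ and $S[j]$ and the label of the last marker before each. The markers of a symbol $c$ divide $S$ into regions, one per piece. Two predecessor searches give the regions containing $S[i]$ and $S[j]$. If these are equal or adjacent, their trees give the frequency of $c$, in $O((\lg\lg n)^2)$ time overall. Otherwise $c$ has at least $g$ occurrences in the range, and we use $\rankop$. This happens for at most $2KbZ/g=2K/Y$ symbols, at a total cost of $O(K)$. \qed
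\end{proof}

We treat a query in its smallest class, so that $K<b/\beta$. A long query is answered by Lemmas~\ref{lem:long} and~\ref{lem:linear}. For a short query with $t\ge96b^2$, we apply Lemma~\ref{lem:cand} with $g=b^2$ and count the candidates with Lemma~\ref{lem:linear}. In the remaining case $r<96Kb^2$, and we scan. Each case takes $O(\lambda+Kb^3)=O(\lambda+b^4/\beta)$ time, which gives the following.

\begin{theorem}\label{thm:linear}
For any constant $\epsilon>0$, a sequence $S[1..n]$ can be maintained in $O(n)$ words, with $O(\frac{\lg n}{\lg\lg n})$ amortized time per insertion or deletion, so that a range $\beta$-majority query takes $O(\frac{\lg n}{\lg\lg n}+\frac{\lg^\epsilon n}{\beta})$ time for any $\beta\in(0,1)$ given with the query.
\end{theorem}

\subsection{One Class in Compressed Space}

Fix a class $a$ with $K\le b\sigma\lg N$. Let $C=Kb^3\lceil\lg N\rceil$ if the alphabet is small, and $C=g_0+Kb^2$ otherwise. Then $\max(g_0,Kb^2)\le C\le KZ$. By Lemma~\ref{lem:scan}, on a range of length at most $2C$ we can answer a query of class $a$, or count $O(Kb)$ given symbols, in $O(\lambda+Kb^5)$ time.

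We use a constant number of {\em block partitions} of $S$. Each has integer parameters $\Lambda$ and $Q$ with
\[
C\le\Lambda\le\min(4N,\,K\lg^{O(1)}N),\qquad Q\le\min(48\Lambda/b,\,16LKb^2).
\]
Blocks are created with lengths in $[\Lambda,2\Lambda)$, except that a block comprising all of $S$ may be shorter. A block {\em expires} after $\lfloor\Lambda/2\rfloor$ updates inside it. It is then joined with a neighbor, if there is one, and the result is cut into $O(1)$ new blocks. Thus all blocks have length at most $3\Lambda$, and at least $\Lambda/2$ if there are several. They are kept in a weighted list.

Each block can {\em list} up to $Q$ symbols, which are added one at a time. A {\em reset} empties its list, and a new block starts with a reset. A {\em period} of a block runs from a reset to the next reset, the replacement of the block, or the end of the phase.

\begin{lemma}\label{lem:blocks}
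A block partition takes $o(n\lg\sigma)$ bits, and all the work on a block during one period takes $O(\lambda\Lambda)$ time. Given a range that overlaps $O(b)$ blocks, and $O(Kb)$ symbols listed in all of them, we can count those symbols in the range in $O(\lambda+Kb^5)$ time.
\end{lemma}

\begin{proof}
A reset cuts the block into $O(\Lambda/C)$ {\em cells} of length at most $C$. A cell that reaches length $2C$ is halved, which happens at most $\Lambda/(2C)$ times per period. The number of cells is thus $O(\Lambda/C)=\lg^{O(1)}n$. A balanced tree on the cells and their lengths locates a position, or compares two cells, in $O(\lg\lg n)$ time.

A dictionary maps each listed symbol $c$ to its exact frequency in the block and to its {\em profile}. The profile is a balanced tree, in cell order, with a node for each cell in which an occurrence of $c$ has been recorded during the period. The node stores the frequency of $c$ in that cell and the sum of these frequencies over its subtree. Both are kept modulo $2^\kappa$, where $\kappa=\lceil\lg(\Lambda\lg N/K)\rceil=O(\lg\lg n)$. Each profile lies in its own array, so a node takes $O(\lg\lg n)$ bits, pointers included. An operation on a profile takes $O((\lg\lg n)^2)$ time.

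To list a symbol, we enumerate its occurrences in the block with $\rankop$ and $\selop$ and record them. An update changes at most one profile. When a cell is halved, we access the elements of the new cell and move those of listed symbols within their profiles. A period therefore involves $O(\Lambda+Q)=O(\Lambda)$ steps of cost $O(\lambda)$.

For the space, note that a period creates $O(\min(\Lambda,Q\Lambda/C))$ profile nodes. If the alphabet is large, they take $O(\Lambda\lg\lg n)=o(\Lambda\lg\sigma)$ bits. If it is small, then $Q\Lambda/C=O(\Lambda/b)$ and they take $o(\Lambda)$ bits. Each block has a memory area of fixed size. Profile arrays grow by doubling and are freed only at a reset, which loses a constant factor. Since $\Lambda\le\sigma\lg^{O(1)}n$, symbols, lengths and addresses within the area fit in $\omega=O(\lg\sigma+\lg\lg n)$ bits. We implement the dictionary (Lemma~\ref{lem:tools}(a)) and the tree of cells with $\omega$-bit words, in $O((Q+\Lambda/C)\omega)=O(\Lambda\omega/b)=o(\Lambda\lg\sigma)$ bits. There are $O(N/\Lambda)$ blocks, and their weighted list takes $O(N/g_0)$ words.

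For a query, the blocks contained in the range contribute their stored frequencies, through $O(Kb^2)$ dictionary lookups. In each of the at most two other blocks, we scan the partially covered cells and obtain the sums over whole cells from the profiles. These sums are exact for symbols with fewer than $2^\kappa$ occurrences in the block. At most $3\Lambda/2^\kappa\le3K/\lg N$ symbols have more, and we count those with $\rankop$ in $O(K)$ total time. \qed
\end{proof}

We must now decide which symbols to list. For short queries this depends only on nearby blocks.

\begin{lemma}\label{lem:shortq}
With $o(n\lg\sigma)$ bits and $O(\lambda)$ amortized update time, short queries of class $a$ can be answered in $O(\lambda+Kb^5)$ time.
\end{lemma}

\begin{proof}
If $2r\le C$ we scan, so we may assume $C<4N$. Let $z=O(1)$ be the least integer with $b^z\ge4bZ$. For $e=1,\ldots,z$ we keep a block partition with $\Lambda=\min(Cb^e,4N)$ and $Q=48Kb$. The invariant is that each block lists every symbol that has at least $\Lambda/(4Kb)$ occurrences in it or in an adjacent block.

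After inserting $c$, we count it in its block with $\rankop$ and list it where required. When blocks are replaced, we reset the new blocks and the two blocks next to them. We then restore the invariant by testing the symbol at every position of the $O(1)$ blocks involved, in $O(\lambda\Lambda)$ time. Each expiry starts $O(1)$ periods, so the amortized update time is $O(\lambda)$.

During a period of a block, its neighbors are not replaced. At most $3(3\Lambda+\Lambda/2)\le12\Lambda$ elements are ever present in the three blocks, and each listed symbol accounts for at least $\Lambda/(4Kb)$ of them. Hence at most $Q$ symbols are listed.

Given a short query with $2r>C$, we take the first partition with $\Lambda\ge2r$. It exists because $2r\le\min(4KbZ,4N)$, and it satisfies $\Lambda<2br$. The range overlaps at most two blocks. A symbol with at least $t$ occurrences has at least $r/(2K)>\Lambda/(4Kb)$ in one of them, so it is listed in both. We count all the symbols listed in both with Lemma~\ref{lem:blocks}. \qed
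\end{proof}

Local counts are harder. A symbol of $D_a(u)$ may be rare near the range to be counted, and distant updates can force a block to list it. The next proof charges this work to updates at all distances.

\begin{lemma}\label{lem:local}
With $o(n\lg\sigma)$ bits and $O(\lambda)$ amortized update time, local counts of class $a$ can be computed in $O(\lambda+Kb^5)$ time.
\end{lemma}

\begin{proof}
Local counts arise only if $a<L$, in which case $KZ\le N$. We keep a block partition with $\Lambda=KZ$ and $Q=16LKb^2$. The invariant is that each block $R$ lists $D_a(u)$ for every node $u$ above level $a$ that overlaps $R$. The range of a local count overlaps $O(b)$ blocks, so Lemma~\ref{lem:blocks} gives the query time.

Since $|R|\le3\Lambda\le s_{a+1}/2$, a block overlaps at most two nodes at each level above $a$. The invariant thus requires at most $6LKb^2$ symbols, and we list exactly those after each reset. By our convention for insertions, an update by itself creates no new overlap between a block and a node.

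After a rebuild in $T$, each rebuilt node $u$ above level $a$ {\em requests} the symbols of $D_a(u)$ in every block it overlaps, and the missing ones are listed. If this would exceed the capacity $Q$, the block {\em overflows} and is reset. A node at level $l$ overlaps $O(b^{l+1}/K)$ blocks and so makes $O(b^{l+3})$ requests. The dictionary lookups for these requests fit within the rebuilding time of Lemma~\ref{lem:treeupdate}.

All other work is $O(\lambda\Lambda)$ per period. Only $O(N/\Lambda)$ periods per phase end otherwise than by an overflow. Consider then a period of $R$ that ends in an overflow. More than $10LKb^2$ distinct symbols were requested in $R$ during it.

For $a<h\le L$, let $R_h$ be $R$ extended by $\lfloor3s_h\rfloor$ positions on each side, so that $|R_h|\le7s_h$. Let $\nu_h$ be the number of updates that change $R_h$ during the period. Each brings at most one new element into $R_h$, so at most $7s_h+\nu_h$ elements are ever present there. When a node $u$ at level $h$ makes a request, it has just been rebuilt. The requested symbol therefore has at least $s_h/(Kb^2)$ occurrences in $W(u)\subseteq R_h$ at that moment. It follows that
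\[
10LKb^2\le\sum_{h=a+1}^{L}(7s_h+\nu_h)\,\frac{Kb^2}{s_h},
\qquad\text{and hence}\qquad
\sum_{h=a+1}^{L}\frac{\nu_h}{s_h}\ge3L .
\]
So we can pay for the period by charging $O(\lambda\Lambda/(Ls_h))$ to each update counted in $\nu_h$, for every $h$. An update changes $R_h$ for only $O(s_h/\Lambda)$ blocks $R$. It is thus charged $O(\lambda/L)$ per level, and $O(\lambda)$ in total. \qed
\end{proof}

By Lemmas~\ref{lem:treeupdate}, \ref{lem:long}, \ref{lem:shortq} and~\ref{lem:local}, adding $o(n\lg\sigma)$ bits to the structure of Theorem~\ref{thm:basic} lets us answer all queries of class $a$ in $O(\lambda+Kb^5)$ time, with $O(\lambda)$ amortized update time. We can do this for any constant number of classes.

Given $\alpha$, we include the smallest class with $K\ge1/\alpha$, for which $Kb^5\le b^6/\alpha\le(\lg^\epsilon N)/\alpha$. This class satisfies $K\le b\sigma\lg N$ unless $1/\alpha>\sigma\lg N$. In that case we do not need it, because counting every symbol of the alphabet with $\rankop$ takes $O(\sigma\lambda)=O(1/\alpha)$ time. We also include the $O(1)$ classes with $K\le2b\lg N$, which cover all thresholds $\beta\ge1/\lg n$. This proves our main result.

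\begin{theorem}\label{thm:main}
For any constant $\epsilon>0$, any $\alpha\in(0,1)$ and any $k=o(\log_\sigma n)$, a sequence $S[1..n]$ over $[1..\sigma]$ can be maintained in $nH_k+o(n\lg\sigma)$ bits, with $O(\frac{\lg n}{\lg\lg n})$ amortized time per insertion or deletion, so that a range $\beta$-majority query, with $\beta$ given at query time, takes
\begin{enumerate}
\item $O\big(\frac{\lg n}{\lg\lg n}+\frac{\lg^\epsilon n}{\alpha}\big)$ time if $\beta\ge\alpha$;
\item $O\big(\frac{\lg n}{\lg\lg n}+\frac{\lg^\epsilon n}{\beta}\big)$ time if $\beta\ge1/\lg n$;
\item $O\big(\frac{\lg n}{\beta\lg\lg n}\big)$ time for every $\beta\in(0,1)$.
\end{enumerate}
\end{theorem}

\section{Conclusions}
\label{sec:concl}

We have removed the threshold from the update time of compressed dynamic range majority, and reduced the cost of a candidate from $O(\lg n/\lg\lg n)$ to $O(\lg^\epsilon n)$. The first gain comes from sampling each symbol separately, and the second from counting the candidates together.

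As Gagie~\etal~\cite{GHN20} point out, deciding the majority of a prefix of a dynamic bit string requires $\Omega(\lg n/\lg\lg n)$ time when updates take polylogarithmic time~\cite[Prop.~3]{HR03}. This bound extends to $\alpha=1/(2m)$ for every positive integer $m\le\sqrt n$. Indeed, follow each bit by $m-1$ copies of a third symbol. Then $1$ is an $\alpha$-majority of the first $mi$ positions exactly when it is the majority of the first $i$ bits. Theorem~\ref{thm:main}, applied with $\epsilon/2$, matches this bound for thresholds of at least $1/\lg^{1-\epsilon}n$. In that range the query time is optimal, and so is the maximum of the query and update times. For smaller thresholds the output can have $\Omega(1/\alpha)$ symbols when the alphabet is large enough, so our query time is within a factor $O(\lg^\epsilon n)$ of optimal.

Our results stop short in three respects. We do not determine how far the factor $\lg^\epsilon n$ can be reduced while keeping $O(\lg n/\lg\lg n)$ update time. For thresholds below $1/\lg n$, our faster query bound needs either linear space or a threshold chosen at construction. Finally, our update bounds are amortized.

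\end{document}
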